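\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Extinction in an arbitrary critical environment]{The time and the mode of extinction of a branching process in an arbitrary critical environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the extinction time of a branching process in an i.i.d.\ random environment, and let $\tau$ be the first descending ladder epoch of the associated random walk. Under a moment condition on the offspring laws we prove that $\PP(T=n)\sim\theta\,\PP(\tau=n)$ for every non-lattice oscillating walk. The walk need not have any moments, lie in a domain of attraction, or satisfy Spitzer's condition. The result also holds for supercritical processes whose walk has no exponential moment on the left. We show that extinction is sudden, in the sense that the last generation is large, if and only if the descending ladder height has infinite mean. We also describe the trajectory before extinction and give an application to recurrent random walks in random environment.
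\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f_0,f_1,\ldots$ be independent identically distributed random probability generating functions with $0<f_0'(1)<\infty$. They define a branching process in random environment $\{Z_n,n\ge0\}$: we take $Z_0=1$ and, given the environment, let the particles of generation $n$ reproduce independently according to $f_n$. The associated random walk is
\[
S_0:=0,\qquad S_n:=X_1+\ldots+X_n,\qquad X_k:=\log f_{k-1}'(1),
\]
and we write $X:=X_1$. The process is \emph{critical} if $S$ oscillates and \emph{supercritical} if $S_n\to+\infty$. Put
\[
T:=\min\{n\ge1:Z_n=0\},\qquad \tau:=\min\{n\ge1:S_n<0\},\qquad \chi:=-S_\tau,
\]
with $\chi:=\infty$ if $\tau=\infty$. Let $V(x)$, $x\ge0$, be the expected number of strict descending ladder points of $S$ in $[-x,0]$, the origin included.

Afanasyev, Geiger, Kersting and Vatutin \cite{AGKV} proved that $\PP(T>n)\sim\theta\PP(\tau>n)$ under Spitzer's condition $\PP(S_n>0)\to\rho\in(0,1)$ and a moment condition on the offspring. This does not give the probability of dying in a prescribed generation, nor does it say how the population dies. The local relation
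\begin{equation}\label{main}
\PP(T=n)\sim\theta\,\PP(\tau=n),\qquad n\to\infty,
\end{equation}
was found by Vatutin and Dyakonova \cite{VD} for fractional-linear $f_n$ with $\EE X=0$ and $\EE X^2<\infty$. In that setting the law of $Z_{n-1}$ given $T=n$ converges to a proper limit \cite{BDKV}. Vatutin and Wachtel \cite{VW} obtained \eqref{main} for geometric $f_n$ when $X$ is attracted to a stable law of index $\alpha<2$ with jumps of both signs. They discovered that $Z_{n-1}$ is then huge, so that a single generation destroys a flourishing population, and called this \emph{sudden extinction}. They also conjectured \eqref{main} for general offspring laws in the same stable setting.

These results all rest on regular behavior of the walk. So do the known asymptotic formulas for $\PP(\tau=n)$ itself, apart from the symmetric case; see \cite{Ep,VW09,Do} and the review in \cite{WX}. Our purpose is to show that \eqref{main} needs no such regularity, and to determine exactly which environments cause sudden extinction. We make two assumptions.

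\medskip
\textbf{Condition $A$.} The law of $X$ is not concentrated on any set $a+h\mathbb Z$. Either $S$ oscillates, or $S_n\to+\infty$ and $\EE e^{-\lambda X}=\infty$ for all $\lambda>0$.

\medskip
\textbf{Condition $B$.} There are constants $\delta\in(0,1]$ and $C<\infty$ such that, almost surely,
\[
\EE\big[Z_1^{1+\delta}\,|\,X\big]\le C\big(e^{X}+e^{(1+\delta)X}\big),\qquad
\EE\big[Z_1^{-\delta};Z_1>0\,|\,X\big]\le Ce^{-\delta X}.
\]

Condition $B$ holds for Poisson, geometric and uniformly bounded offspring laws, whatever the distribution of $X$. It allows infinite offspring variance.

\begin{theorem}\label{T1}
Under Conditions $A$ and $B$ the limit
\[
\theta:=\lim_{n\to\infty}\EE[V(\log Z_n);Z_n>0]
\]
exists, is positive and finite, and \eqref{main} holds. In the supercritical case $\theta=\PP(T=\infty)/\PP(\tau=\infty)$.
\end{theorem}

\begin{remark}
The theorem covers walks with slowly varying or lacunary tails, asymmetric Cauchy walks, and walks for which $\PP(S_n>0)$ has no limit, so that neither side of \eqref{main} need be regularly varying. For every continuous symmetric law of $X$ it gives, by Sparre Andersen's formula,
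\[
\PP(T=n)\sim\frac{\theta}{2\sqrt\pi}\,n^{-3/2}.
\]
The conjecture in \cite{VW} is stated under a logarithmic moment condition which neither implies nor follows from Condition $B$. Thus we prove the conjectured relation for a much larger class of walks, but not under literally the same offspring hypothesis. We do not treat lattice walks. For them \eqref{main} can fail: if $X=\pm1$, then $\PP(\tau=n)=0$ for even $n$.
\end{remark}

We next ask how large the last generation is. Say that extinction is \emph{sudden} if $\PP(Z_{n-1}\le N\,|\,T=n)\to0$ for every $N$.

\begin{theorem}\label{T2}
Under Conditions $A$ and $B$, extinction is sudden if and only if $\EE\chi=\infty$. If $\EE\chi<\infty$, there is a probability distribution $\{\nu_j,j\ge1\}$ such that, for every $j$,
\[
\PP(Z_{T-1}=j\,|\,T>n)\to\nu_j,\qquad \PP(Z_{n-1}=j\,|\,T=n)=\kappa_n\nu_j+o(1),
\]
where
\[
\kappa_n:=\frac{\EE\chi\cdot\PP(0\le S_n<1)}{n\,\PP(\tau=n)}\quad\text{satisfies}\quad\limsup_{n\to\infty}\kappa_n=1 .
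\]
\end{theorem}

The criterion is explicit. We have $\EE\chi=\infty$ if the process is supercritical, or if it is critical and $\EE|X|=\infty$. If $\EE X=0$, then by Chow's theorem \cite{Ch}
\[
\EE\chi<\infty\quad\Longleftrightarrow\quad\int_0^\infty\frac{x^2\,\PP(X^-\in dx)}{\EE[X^+\min(x,X^+)]}<\infty .
\]
So the dividing line is not, in general, finiteness of the variance. When $\EE X=0$ and $\EE X^2<\infty$, the sequence $\kappa_n$ converges, by \cite{Ep} and the local limit theorem. Its limit is then $1$, and we obtain the limit law of \cite{BDKV} for general offspring distributions.

The third theorem describes the population before it dies.

\begin{theorem}\label{T3}
Let Conditions $A$ and $B$ hold.

{\rm(i)} The population follows the environment up to the last generation:
\[
\limsup_{n\to\infty}\EE\Big[\sum_{k=1}^{n-1}\Big|\log\frac{Z_k}{Z_{k-1}}-X_k\Big|\ \Big|\ T=n\Big]<\infty .
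\]

{\rm(ii)} If $\EE\chi=\infty$, then
\[
\sup_y\big|\PP(\log Z_{n-1}>y\,|\,T=n)-\PP(S_{n-1}>y\,|\,\tau=n)\big|\to0 .
\]

{\rm(iii)} Let $\EE\chi=\infty$, $c_n\to\infty$ and $c_{n+1}\sim c_n$. If $\{S_{[(n-1)t]}/c_n,\,0\le t\le1\}$ conditioned on $\tau=n$ converges weakly in $D[0,1]$, then $\{\log Z_{[(n-1)t]}/c_n,\,0\le t\le1\}$ conditioned on $T=n$ converges to the same limit.
\end{theorem}

As in \cite{VW}, the geometric case can be read as a statement about a random walk in random environment. Let a nearest-neighbor walk on $\mathbb Z$ start at $0$ and step from $i$ to $i+1$ with probability $\omega_i\in(0,1)$, where the $\omega_i$ are i.i.d. Let $\bar R$ be its maximum before it first hits $-1$, and let $\ell(i)$ be the number of its visits to $i$ during this time. The numbers $Z_i$ of steps from $i-1$ to $i$ form, together with $Z_0=1$, a branching process with geometric offspring laws and $X_{i+1}=\log(\omega_i/(1-\omega_i))$. Moreover, $\bar R=T-1$ and $\ell(\bar R)=Z_{T-1}$. This gives the following result.

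\begin{corollary}
For every recurrent walk in random environment with non-lattice $X$ we have $\PP(\bar R=n)\sim\theta\PP(\tau=n+1)$. Given $\bar R=n$, the local time $\ell(n)$ tends to infinity in probability if and only if $\EE\chi=\infty$.
\end{corollary}

The proofs use ratio limit theorems in place of local limit theorems. Section 2 expresses the local probabilities of the killed walk through $\PP(\tau=n)$ and $\PP(0\le S_n<1)/n$. The tools are Stone's ratio theorem \cite{St66,St67}, a recursion of Eppel \cite{Ep} (see also \cite{AD,VW09}), the Littlewood--Offord inequality, and the convolution calculus of \cite{CNW}. Ratio theorems for first passage times of recurrent walks on $\mathbb Z$ go back to Kesten \cite{Ke}; see the discussion in \cite{Do}. In Section 3 a pathwise identity writes $\one\{T=n\}$ as a signed combination of first passage events of $S$. Its coefficients are controlled by a contraction property of iterated generating functions. Section 4 proves Theorems \ref{T2} and \ref{T3}.

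\section{Auxiliary results for random walks}

Condition $A$ is assumed throughout. The letters $C,c$ stand for positive constants whose values may change, and $a*a'$ is the convolution of two sequences.

\subsection{Ratio estimates}

We need Stone's ratio theorem with an error that can be summed over intervals.

\begin{lemma}\label{Lratio}
For every $\eps>0$ and $D\ge1$ there are $c>0$ and measures $r_n$ such that, for all large $n$, $r_n(\mathbb R)\le e^{-cn}$ and
\[
\frac{\PP(S_{n'}\in I')-r_{n'}(I')}{|I'|}\le(1+\eps)\frac{\PP(S_n\in I)}{|I|}
\]
whenever $|n'-n|\le D$ and $I,I'$ are intervals of length at least $1/D$ with $\operatorname{diam}(I\cup I')\le D$.
\end{lemma}

\begin{proof}
Mark the $i$th step with probability $e^{-X_i^2}$, and put $p:=\EE e^{-X^2}$. The law of a marked step is non-lattice and has all exponential moments. Let $a$ be its mean, $\Lambda$ its rate function, and $\Sigma_N$ a sum of $N$ independent marked steps. The local large deviation theorem (\cite{St67}, \cite{Ho}) states that
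\[
\PP(\Sigma_N\in[x,x+h))\sim\sqrt{\frac{\Lambda''(x/N)}{2\pi N}}\,e^{-N\Lambda(x/N)}\int_0^he^{-u\Lambda'(x/N)}du,
\]
uniformly for $x/N$ in a neighborhood of $a$ and $h$ in compact subsets of $(0,\infty)$. Both partial derivatives of $N\Lambda(x/N)$ vanish at $x/N=a$. Hence, if $|x/N-a|\le2\eta$, bounded changes of $N$, $x$ and $\log h$ multiply $\PP(\Sigma_N\in[x,x+h))/h$ by $1+O(\eta)+o(1)$.

Let $N_n$ be the number of unmarked steps among the first $n$. It is binomial, so $\PP(N_{n'}=j)/\PP(N_n=j)=1+O(\eta)+o(1)$ if $|j/n-(1-p)|\le2\eta$. Let $r_n$ be the law of $S_n$ restricted to the event that $|N_n/n-(1-p)|>\eta$ or that the average of the marked steps differs from $a$ by more than $\eta$. This event has exponentially small probability. Now condition on the number and the sum of the unmarked steps, compare the two probabilities term by term, and take $\eta$ small.
\end{proof}

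Applying the lemma to successive unit intervals gives, for every $\lambda>0$, all large $n$ and all integers $j$,
\[
\PP(S_n\in[j,j+1))\le e^{\lambda|j|}\big(\PP(S_n\in[0,1))+e^{-cn}\big).
\]
Condition $A$ implies $\inf_{\lambda\in\mathbb R}\EE e^{\lambda X}=1$. By Cram\'er's theorem, $\PP(|S_n|<\eta n)=e^{-o(n)}$ for every $\eta>0$. Together these show that $\PP(S_n\in[0,1))=e^{-o(n)}$. Put
\[
b_n:=\frac1n\,\PP(0\le S_n<1),
\]
except that $b_n:=1$ for $n=0$ and for the finitely many $n$ for which this probability vanishes. The exponential errors are now negligible. For bounded nondegenerate intervals $I$, all $x$ and all $\lambda>0$ we obtain
\begin{equation}\label{basic}
b_{n+1}\sim b_n,\quad \PP(S_n\in I)\sim|I|nb_n,\quad \PP(S_n\in[x,x+1))\le C_\lambda e^{\lambda|x|}nb_n .
\end{equation}

We record two further consequences. Let $0<t\le A$. For large $n$, all $y\ge A$ and all intervals $I\subset[0,y)$ with $|I|\le t$,
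\begin{equation}\label{short}
\PP(S_n\in I)\le\frac{3t}{A}\,\PP(S_n\in[0,y)).
\end{equation}
To see this, include $I$ in an interval of length $t$, and that one in a subinterval of $[0,y)$ of length $A$. Next, let $\eps,y_0>0$. For large $n$, all $y\ge y_0$ and all intervals $I\subset[0,y)$,
\begin{equation}\label{time}
|\PP(S_{n+1}\in I)-\PP(S_n\in I)|\le\eps\,\PP(S_n\in[0,y)).
\end{equation}
For $|I|$ at least a small fixed $t$, cut $I$ into pieces with lengths in $[t,2t]$ and sum the bounds of Lemma \ref{Lratio}. For shorter $I$ use \eqref{short}.

The next lemma replaces the regular variation of $b_n$.

\begin{lemma}\label{LLO}
There are $L_0$ and $C$ such that, for $n\ge L\ge L_0$ and $y>0$,
\begin{equation}\label{LO}
\sum_{m=L}^nb_m\PP(S_{n-m}\in[0,y))\le CL^{-1/2}\big(\PP(S_n\in[0,y))+nb_n\big)
\end{equation}
and
\begin{equation}\label{bb}
\sum_{m=L}^{n-L}b_mb_{n-m}\le CL^{-1/2}b_n .
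\end{equation}
\end{lemma}

\begin{proof}
Choose $a_1<a_2$ and $\eta>0$ so that, with probability at least $1-Ce^{-cn}$, at least $\eta n$ of $X_1,\ldots,X_n$ are at most $a_1$ and at least $\eta n$ are at least $a_2$. Condition on an unordered collection of steps with this property. Then $S_n$ is fixed and all orderings are equally likely.

Put $r:=\min(m,n-m)$ and pair $X_i$ with $X_{m+i}$ for $i\le r$. The number of pairs whose members differ by at least $a_2-a_1$ has mean at least $\eta^2r$. Its variance is $O(r)$, because the covariances in sampling without replacement are $O(1/n)$. So this number exceeds $\eta^2r/2$ except with probability $O(1/r)$. Interchanging the members of each pair independently with probability $1/2$ preserves the conditional law. By the Littlewood--Offord inequality of Erd\H os \cite{Er}, the conditional probability that $S_m\in[-1,0)$ is at most $C(1+r)^{-1/2}$. Therefore
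\[
\PP(S_m\in[-1,0))\,\PP(S_{n-m}\in[0,y))\le\frac{C\,\PP(S_n\in[-1,y))}{\sqrt{1+\min(m,n-m)}}+Ce^{-cn}.
\]
Divide by $m$, sum over $m$, and use \eqref{basic}. This proves \eqref{LO}. For $y=1$ it gives $\sum_{m=L}^{n-L}b_m(n-m)b_{n-m}\le CL^{-1/2}nb_n$, and \eqref{bb} follows by symmetry.
\end{proof}

The concentration inequality for sums gives $b_n=O(n^{-3/2})$. Thus $\sum b_n<\infty$, and $b*b\le Cb$ by \eqref{bb}. We shall often \emph{split} a convolution sum into the parts $k<L$, $L\le k\le n-L$ and $k>n-L$, and let first $n$ and then $L$ tend to infinity. In this way, if $a_n/b_n\to\alpha$ and $a_n'/b_n\to\alpha'$, we get $(a*a')_n/b_n\to\alpha\sum a'_k+\alpha'\sum a_k$. Since the $r$-fold convolution of $a$ is bounded by $C^rb_n$, it follows, as in \cite{CNW}, that
\begin{equation}\label{exp}
\sum_n\tilde a_ns^n=\exp\Big\{\sum_na_ns^n\Big\}\quad\text{implies}\quad\frac{\tilde a_n}{b_n}\to\alpha\exp\Big\{\sum_ka_k\Big\}.
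\end{equation}

\subsection{The killed walk}

Introduce the following measures on $[0,\infty)$:
\[
B_n^+(dx):=\PP(S_n\in dx,\ \tau>n),\qquad B_n^-(dx):=\PP(-S_n\in dx,\ S_1,\ldots,S_n<0).
\]
By duality, $B_n^-$ is also the law of $-S_n$ on the event that $n$ is a strict descending ladder epoch. Hence $V(x)=\sum_nB_n^-[0,x]$. Put $U(x):=\sum_nB_n^+[0,x]$. Both are renewal functions, so they are at least $1$ and have bounded increments over unit intervals.

The Spitzer--Baxter identity \cite[Ch.~XVIII]{Fe} reads
\begin{equation}\label{SB}
\sum_{n\ge0}s^n\int e^{-\lambda x}B_n^+(dx)=\exp\Big\{\sum_{n\ge1}\frac{s^n}n\EE[e^{-\lambda S_n};S_n\ge0]\Big\}.
\end{equation}
The same holds for $B_n^-$ with $\EE[e^{\lambda S_n};S_n<0]$ on the right. By \eqref{basic}, the coefficients in the exponent are equivalent to $b_n/\lambda$. So \eqref{exp} and the continuity theorem give, for every $\lambda>0$, the weak convergences
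\begin{equation}\label{Bconv}
\frac{e^{-\lambda x}B_n^+(dx)}{b_n}\Rightarrow e^{-\lambda x}U(x)dx,\qquad
\frac{e^{-\lambda x}B_n^-(dx)}{b_n}\Rightarrow e^{-\lambda x}V(x)dx .
\end{equation}

For functions on $[0,\infty)$ write
\[
K\psi(x):=\EE[\psi(x+X);x+X\ge0],\qquad\la\phi,\psi\ra:=\int_0^\infty\phi(x)\psi(x)dx .
\]
It is well known that $KV=V$ when $\limsup S_n=\infty$. See \cite{AGKV} for the oscillating case; if $S_n\to\infty$, then $V(x)$ is proportional to the probability that $x+S$ stays nonnegative. Decomposing the path at its first minimum, we get
\begin{equation}\label{WH}
\la\phi,K^n\psi\ra=\sum_{k=0}^n\iint\Theta(u,v)B_k^-(du)B_{n-k}^+(dv),
\end{equation}
where $\Theta(u,v):=\int_0^\infty\phi(t+u)\psi(t+v)dt$.

Suppose that $\phi$ and $\psi$ are measurable and bounded by $Ce^{-\lambda x}$. Then $\Theta$ is continuous and bounded by $Ce^{-\lambda(u+v)}$. Splitting \eqref{WH} and using \eqref{bb} and \eqref{Bconv}, we obtain
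\begin{equation}\label{Kconv}
\frac{\la\phi,K^n\psi\ra}{b_n}\to\iint\Theta(u,v)\big(dV(u)\,U(v)dv+V(u)du\,dU(v)\big)=\la\phi,V\ra\la\psi,U\ra .
\end{equation}
The last equality follows by integrating the derivative of $\la\phi(t+\cdot),V\ra\la\psi(t+\cdot),U\ra$ over $t>0$.

We need \eqref{Kconv} for functions whose tails are as heavy as those of $X$. Fix $\gamma\in(0,1/2)$ and set
\[
w_r(x):=\EE e^{-\gamma|x+S_r|},\quad w:=w_1,\quad\hat w(x):=\EE e^{-\gamma|x-X|},\quad\|\phi\|:=\la\hat w,|\phi|\ra .
\]
The weights $w_r$ and $\hat w$ are integrable and are at least $ce^{-\gamma|x|}$. They change by a factor of at most $e^{\gamma|t|}$ when $x$ changes by $t$. Since $KV=V$ and $V$ is increasing,
\[
\|V\|\le\int_{\mathbb R}e^{-\gamma|a|}V(a^+)da<\infty .
\]

Put $\beta:=\gamma/6$, $\varphi(x):=e^{-\beta x}$, $\underline S_n:=\min_{0\le k\le n}S_k$ and $\Omega_n:=e^{\beta(2\underline S_n-S_n)}$. Then $\EE\Omega_n=2\beta\la\varphi,K^n\varphi\ra\le Cb_n$. Moreover,
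\begin{equation}\label{first}
\lim_{M\to\infty}\limsup_{n\to\infty}b_n^{-1}\EE[\Omega_n;X_1\ge M]=0 .
\end{equation}
Indeed, $\EE[\Omega_n;X_1<M]=2\beta\la\varphi_M,K^{n-1}\varphi\ra$, where
\[
\varphi_M(x):=\EE[\varphi(x-X);X\le x,\ X<M]\le e^{\beta M}\varphi(x).
\]
So \eqref{Kconv} applies, and $\la\varphi_M,V\ra\uparrow\la\varphi,KV\ra=\la\varphi,V\ra$ as $M\to\infty$. The map $(X_1,\ldots,X_n)\mapsto(-X_n,\ldots,-X_1)$ preserves $\Omega_n$. Hence, if $S$ oscillates, \eqref{first} also holds with $X_n\le-M$ in place of $X_1\ge M$.

Call a bounded measurable function $\psi\ge0$ \emph{admissible} if there are $r\ge1$ and $C$ such that $\int_y^{y+1}\psi(x)dx\le Cw_r(y)$ for all $y\ge0$.

\begin{lemma}\label{Lkill}
Let $\psi$ be admissible.

{\rm(i)} We have $\|K^n\psi\|\le C_\psi b_n$ and $\sum_n\|K^n\psi\|\le C\la\psi,1\ra$, where the last constant does not depend on $\psi$.

{\rm(ii)} If $S$ oscillates, then $\la\psi,U\ra<\infty$, and $\la\phi,K^n\psi\ra/b_n\to\la\phi,V\ra\la\psi,U\ra$ whenever $|\phi|\le C\hat w$.
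\end{lemma}

\begin{proof}
Put $H(t):=\int\hat w(t+u)dV(u)$. By \eqref{WH},
\[
\sum_n\|K^n\psi\|=\int_0^\infty\psi(y)\int_{[0,y]}H(y-v)dU(v)\,dy .
\]
The inner integral is at most $C\sum_{j\ge0}\sup_{[j,j+1]}H\le C\la H,1\ra=C\|V\|$. This proves the second bound in (i).

For $M\ge0$ consider
\[
R_n(M):=\la\hat w\one_{[M,\infty)},K^n\psi\ra+\la\hat w,K^n(\psi\one_{[M,\infty)})\ra .
\]
Given the steps of the walk, each term is the integral of $\hat w(x)\psi(x+S_n)$ over a half-line. Cutting this half-line into unit intervals, we may replace $\psi$ by $Cw_r$. Now regard the step in the definition of $\hat w$ and the $r$ steps in the definition of $w_r$ as steps of the walk. With $n':=n+r+1$ and $\varrho:=|a|+|a+S_{n'}|$ this gives
\[
R_n(M)\le C\,\EE\int_{\mathbb R}e^{-\gamma\varrho}\,\one\Big\{a+\min_{1\le k\le n+1}S_k\ge0,\ a+\max(S_1,S_{n+1})\ge M\Big\}da .
\]
The integrand is symmetric in the last $r$ steps. At the cost of a factor $r!$, we may assume that they are nonincreasing. The path is then concave on $[n+1,n']$, so that $a+\underline S_{n'}\ge-\varrho$ and $S_{n'}-2\underline S_{n'}\le3\varrho$. Consequently $e^{-\gamma\varrho}\le e^{-\gamma\varrho/2}\Omega_{n'}$.

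Further, $a+\max(S_1,S_{n+1})\ge M$ forces $\varrho\ge M/2$, or $X_1\ge M/2$, or $X_{n'}\le-M/2r$. Therefore
\[
R_n(M)\le C\,\EE\Big[\Omega_{n'}\Big(e^{-\gamma M/8}+\one\{X_1\ge M/2\}+\one\{X_{n'}\le-M/2r\}\Big)\Big].
\]
Taking $M=0$ completes the proof of (i). If $S$ oscillates, then \eqref{first} and its counterpart show that $\limsup_nR_n(M)/b_n\to0$ as $M\to\infty$. It remains to apply \eqref{Kconv} to the restrictions of $\phi$ and $\psi$ to $[0,M)$. The finiteness of $\la\psi,U\ra$ follows from (i) by taking $\phi=\hat w$.
\end{proof}

\subsection{Local probabilities of the ladder epoch}

Put
\[
q_n:=\PP(\tau=n),\qquad Q_n(y):=\PP(\tau=n,\ S_{n-1}>y).
\]
Differentiating \eqref{SB} in $s$ gives Eppel's recursion
\[
nB_n^+=\sum_{l=1}^nB_{n-l}^+*\PP(S_l\in\cdot\,,\,S_l\ge0).
\]
Integrate $\PP(X<-x)\one\{x>y\}$ against it, add $Q_{n+1}(y)$ to both sides, and replace $n+1$ by $n$. If $S'$ is an independent copy of $S$, the result is
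\begin{equation}\label{Ep}
nQ_n(y)=\sum_{k=1}^n\PP(\tau=k,\ S'_{n-k}\in I_y),\qquad I_y:=[0,\chi)\cap(y-S_{\tau-1},\infty).
\end{equation}
For $y<0$ we have $Q_n(y)=q_n$ and $I_y=[0,\chi)$. Note also that, by \eqref{Bconv},
\begin{equation}\label{over}
\PP(\tau=k,\ \chi\le A)\le B_k^-[0,A]\le C_Ab_k .
\end{equation}

\begin{lemma}\label{Lq}
The following relations hold:

{\rm(i)} $\liminf q_n/b_n\ge\EE[\chi;\tau<\infty]>0$;

{\rm(ii)} $\sup_y|Q_{n+1}(y)-Q_n(y)|=o(q_n)$, and in particular $q_{n+1}\sim q_n$;

{\rm(iii)} $\lim_{L\to\infty}\limsup_{n\to\infty}q_n^{-1}\sum_{m=L}^{n-L}b_mq_{n-m}=0$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{Ep}, \eqref{basic} and Fatou's lemma.

(ii) Choose $A$ with $\PP(0\le X\le A)>0$. Inserting a first step from $[0,A]$ shows that
\[
\PP(0\le X\le A)\,q_{n-1}\le q_n+B_n^+[0,A]\le Cq_n
\]
for large $n$. By \eqref{Ep},
\[
n(Q_{n+1}(y)-Q_n(y))=\sum_{k=1}^n\big[\PP(\tau=k,S'_{n+1-k}\in I_y)-\PP(\tau=k,S'_{n-k}\in I_y)\big].
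\]
Fix $\eps,y_0\in(0,1)$ and then a large $L$. The terms with $n-k<L$ contribute at most $\sum_{l<L}q_{n-l}\le C_Lq_n$. In the other terms, the event $\{\chi\ge y_0\}$ contributes at most $\eps nq_n$, by \eqref{time} and \eqref{Ep}. The event $\{\chi<y_0\}$ contributes at most $Cy_0n(b*b)_n\le Cy_0nq_n$, by \eqref{basic} and \eqref{over} with $A=1$. This proves (ii).

(iii) For $A\ge1$ and large $l$ we have $\PP(S_l\in[0,A))\ge Alb_l/2$. Together with \eqref{over} this gives, for $n-k\ge L(A)$,
\begin{equation}\label{big}
q_k(n-k)b_{n-k}\le\frac2A\,\PP(\tau=k,\ S'_{n-k}\in[0,\chi))+C_Anb_kb_{n-k}.
\end{equation}
Summing over $L\le k\le n/2$ and using \eqref{Ep} and \eqref{bb}, we get
\[
\sum_{L\le k\le n/2}q_kb_{n-k}\le\frac4Aq_n+C_AL^{-1/2}b_n .
\]
This settles the terms with $m\ge n/2$. For the remaining terms we express $(n-m)q_{n-m}$ by \eqref{Ep}, interchange the sums and apply \eqref{LO}:
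\[
\sum_{L\le m\le n/2}b_mq_{n-m}\le\frac{C}{n\sqrt L}\sum_{k\le n-L}\big[\PP(\tau=k,S'_{n-k}\in[0,\chi))+q_k(n-k)b_{n-k}\big].
\]
By \eqref{big} with $A=1$, the right-hand side is at most $CL^{-1/2}q_n$.
\end{proof}

In particular, $(b*q)_n\le Cq_n$ for large $n$. Let $\PP_x$ be the law of the walk started at $x\ge0$, and put
\[
h_n(x):=\PP_x(\tau=n)=K^{n-1}1(x)-K^n1(x).
\]

\begin{lemma}\label{Lh}
We have $\|h_n/q_n-V\|\to0$. If $S_n\to\infty$, then $b_n=o(q_n)$.
\end{lemma}

\begin{proof}
The decomposition at the first minimum gives
\begin{equation}\label{tail}
\PP_x(\tau>n)=\sum_{k=0}^nB_k^-[0,x]\,\PP(\tau>n-k).
\end{equation}
Hence $h_n(x)=\sum_{k<n}B_k^-[0,x]q_{n-k}-B_n^-[0,x]$. In particular, $h_n(x)\le C_\lambda e^{\lambda x}q_n$ for every $\lambda>0$ and all large $n$. Splitting the sum, we obtain from \eqref{Bconv} and Lemma \ref{Lq} that
\[
h_n(x)=V(x)q_n-\PP(\tau=\infty)\,b_n\int_0^xV(u)du+o(q_n).
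\]
If $S_n\to\infty$, then $1\le V\le1/\PP(\tau=\infty)$. As $h_n(x)\ge0$ for all $x$, this forces $b_n=o(q_n)$. So $h_n(x)/q_n\to V(x)$ in both cases, and the convergence is bounded on compact sets.

It remains to show that
\[
q_n^{-1}\int_M^\infty\hat w(x)h_n(x)dx=q_n^{-1}\int_{\mathbb R}e^{-\gamma|a|}\,\EE[h_n(a+X);a+X\ge M]\,da
\]
has a small upper limit when $M$ is large. For $a\ge0$ we use $Kh_n=h_{n+1}$ and $KV=V$. They show that the part $a\ge0$ converges to
\[
\int_0^\infty e^{-\gamma a}\EE[V(a+X);a+X\ge M]\,da,
\]
which vanishes as $M\to\infty$.

Let $a<0$ and $t\in[0,1]$. If the walk from $a+X\ge0$ first becomes negative at time $n$, then the walk from $t+X$ is nonnegative before $n$ and is less than $1+|a|$ at time $n$. Thus
\[
h_n(a+X)\le h_n(t+X)+e^{\beta(1+|a|)}K^n\varphi(t+X).
\]
Averaging over $t$, we see that the part $a<0$ is at most a constant times the part $a\ge0$, plus $Cq_n^{-1}\EE[\Omega_{n+1};X_1\ge M]$. Now use \eqref{first}.
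\end{proof}

The mean ladder height decides whether $b_n$ is negligible compared with $q_n$.

\begin{lemma}\label{Ldich}
{\rm(i)} If $\EE\chi=\infty$, then $b_n=o(q_n)$, and $\sup_y|Q_n(y+t)-Q_n(y)|=o(q_n)$ for every $t>0$.

{\rm(ii)} If $\EE\chi<\infty$, then $\PP(\tau>n)\sim\EE\chi\sum_{m>n}b_m$ and $\liminf q_n/b_n=\EE\chi$.
\end{lemma}

\begin{proof}
(i) The first claim is contained in Lemmas \ref{Lq} and \ref{Lh}. The set $I_y\setminus I_{y+t}$ is a subinterval of $[0,\chi)$ of length at most $t$. In \eqref{Ep}, treat separately the terms with $n-k<L$ and, in the other terms, the events $\{\chi\ge A\}$ and $\{\chi<A\}$. By \eqref{short} and \eqref{over}, for large $L$,
\[
n(Q_n(y)-Q_n(y+t))\le C_Lq_n+\frac{3t}A\,nq_n+C_Anb_n .
\]
Since $A$ is arbitrary, the second claim follows.

(ii) Here $S$ oscillates. The identity
\[
1-\EE\big[s^\tau e^{-\lambda\chi}\big]=\exp\Big\{-\sum_{n\ge1}\frac{s^n}n\EE[e^{\lambda S_n};S_n<0]\Big\}
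\]
and \eqref{exp} give $\EE[e^{-\lambda\chi};\tau=n]/b_n\to\lambda^{-1}(1-\EE e^{-\lambda\chi})\le\EE\chi$. On the other hand,
\[
\PP_x(-S_\tau>A)=\int_{[0,x]}\PP(\chi>A+x-u)dV(u)\le C\sum_{j\ge0}\PP(\chi>A+j),
\]
which tends to zero as $A\to\infty$, uniformly in $x$. By the Markov property, $\EE[e^{-\lambda\chi}\,|\,\tau>n]\to1$ as $\lambda\to0$, uniformly in $n$. Hence
\[
\PP(\tau>n)\le(\EE\chi+o(1))\sum_{m>n}b_m .
\]
Combined with Lemma \ref{Lq}(i), this proves both claims.
\end{proof}

\section{Proof of Theorem \ref{T1}}

From now on Condition $B$ is also assumed, and $\gamma:=\delta^2/32$. Let $\mathcal F_k$ be the $\sigma$-field generated by $f_0,\ldots,f_{k-1}$ and $Z_0,\ldots,Z_k$.

\subsection{Comparison with the killed walk}

For $z\ge1$ let
\[
J_z(x):=z(1-e^{-x})^{z-1}e^{-x}\one\{x\ge0\}
\]
be the density of the maximum of $z$ independent standard exponential variables. Put $J_0:=0$ and $\bar\phi(z):=\la J_z,\phi\ra$.

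The density $J_z$ is concentrated near $y:=\log z$. With $G(t):=\exp\{-t-e^{-t}\}$ we have, for all real $x$,
\begin{equation}\label{J}
J_z(x)\le Ce^{-|x-y|},\qquad|J_z(x)-G(x-y)|\le Ce^{-y}e^{-|x-y|},
\end{equation}
and $J_z(x)\ge e^{-3}$ for $y\le x\le y+2$. To check this, put $u:=ze^{-x}$. Then $G(x-y)=ue^{-u}$, and $J_z(x)=u(1-u/z)^{z-1}$ for $u\le z$. It suffices to use
\[
(1-u/z)^{z-1}\le e^{1-u},\qquad 0\le e^{-u}-(1-u/z)^z\le u^2e^{-u}/z,\qquad u\le z,
\]
together with $(1-1/z)^{z-1}\ge1/e$. In particular,
\begin{equation}\label{wbar}
cw_r(\log z)\le\overline{w_r}(z)\le Cw_r(\log z).
\end{equation}

For $x\ge0$ define
\[
D_0(x):=J_{Z_0}(x),\qquad D_k(x):=J_{Z_k}(x)-J_{Z_{k-1}}(x-X_k),\quad k\ge1,
\]
and let $\tau_{k,x}:=\min\{n>k:x+S_n-S_k<0\}$. Since
\[
\bar\phi(Z_n)=\la D_n,\phi\ra+\int_0^\infty J_{Z_{n-1}}(x)\phi(x+X_n)\one\{x+X_n\ge0\}dx,
\]
induction gives the pathwise identity
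\[
\bar\phi(Z_n)=\sum_{k=0}^n\int_0^\infty D_k(x)\phi(x+S_n-S_k)\one\{\tau_{k,x}>n\}dx .
\]
For $\phi=1$ the left-hand side is $\one\{T>n\}$. Therefore
\begin{equation}\label{path}
\one\{T=n\}=\sum_{k=0}^{n-1}\int_0^\infty D_k(x)\one\{\tau_{k,x}=n\}dx-\la D_n,1\ra .
\end{equation}
The function $D_k$ is $\mathcal F_k$-measurable. With $d_k:=\EE D_k$ we obtain
\begin{gather}
\EE\bar\phi(Z_n)=\sum_{k=0}^n\la d_k,K^{n-k}\phi\ra,\label{Duh}\\
\PP(T=n)=\sum_{k=0}^{n-1}\la d_k,h_{n-k}\ra-\la d_n,1\ra .\label{DuhT}
\end{gather}

The next lemma shows that $D_k$ matters only when the population is small or is about to become small. Put $\Delta_k:=\log(Z_k/Z_{k-1})-X_k$ if $Z_k>0$, and $\Delta_k:=0$ otherwise.

\begin{lemma}\label{Lstep}
For all $z\ge1$, $x\ge0$ and $r\ge0$,
\begin{gather}
\EE\big[|D_1(x)|+|\Delta_1|J_{Z_1}(x)\,\big|\,Z_0=z\big]\le Cw(\log z)\hat w(x),\label{step}\\
\EE[w_r(\log Z_1);Z_1>0\,|\,Z_0=z]\le Cw_{r+1}(\log z).\label{stepw}
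\end{gather}
\end{lemma}

\begin{proof}
Let $Z_0=z$. Put $y:=\log z$, $y':=y+X$, $l:=(\min(y,y'))^+$ and $W:=Z_1e^{-y'}$. Let $\mathcal E:=|\Delta_1|e^{\gamma|\Delta_1|}$ if $Z_1>0$, and $\mathcal E:=1$ otherwise. We first show that
\begin{equation}\label{E}
\EE[\mathcal E\,|\,X]\le Ce^{-2\gamma l}.
\end{equation}
The von Bahr--Esseen inequality \cite{BE}, applied given $f_0$, and Condition $B$ yield
\[
\EE[|W-1|^{1+\delta}\,|\,X]\le C(e^{-\delta y}+e^{-\delta y'}).
\]
Since also $\EE[|W-1|\,|\,X]\le2$, we get $\EE[|W-1|\,|\,X]\le Ce^{-\delta l/2}$. This deals with the event $\{W=0\}\cup\{W\ge1/e\}$, on which $\mathcal E\le C|W-1|$.

If $Z_1>0$, then some particle has a positive number of children, and $Z_1$ is at least this number. So Condition $B$ gives $\EE[W^{-\delta};W>0\,|\,X]\le Cz^{1+\delta}$. Trivially, the same expectation is at most $e^{\delta y'}$, and hence it is at most $Ce^{2l}$. On $\{0<W<1/e\}$ we have $\mathcal E\le CW^{-2\gamma}$. As $2\gamma/\delta=\delta/16$, H\"older's inequality gives
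\[
\EE[W^{-2\gamma};0<W<1/e\,|\,X]\le C(e^{2l})^{\delta/16}(e^{-\delta l/2})^{1-\delta/16}\le Ce^{-2\gamma l}.
\]
This proves \eqref{E}. Inequality \eqref{stepw} follows, because $w_r(\log Z_1)\le e^{\gamma|\Delta_1|}w_r(y')$.

Next, we claim that
\[
|D_1(x)|+|\Delta_1|J_{Z_1}(x)\le C(\mathcal E+e^{-l})e^{-\gamma|x-y'|}.
\]
If $Z_1=0$ or $|\Delta_1|>1$, bound each density separately by the first inequality in \eqref{J}. Otherwise use also the second inequality, together with $|G'(t)|\le Ce^{-|t|}$ and $1/Z_1\le Ce^{-l}$. By \eqref{E}, the left-hand side of \eqref{step} is thus at most
\[
C\,\EE\big[(e^{-2\gamma y}+e^{-2\gamma(y')^+})e^{-\gamma|x-y'|}\big]\le C\big(e^{-\gamma y}\hat w(x)+w(y)e^{-\gamma x}\big)\le Cw(y)\hat w(x). \qedhere
\]
\end{proof}

Writing $g_n:=\EE[w(\log Z_n);Z_n>0]$, we conclude that
\begin{equation}\label{Dk}
\EE|D_k(x)|\le Cg_{k-1}\hat w(x),\qquad k\ge1 .
\end{equation}

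\subsection{Contraction}

Inserting \eqref{Dk} into \eqref{Duh} gives a renewal inequality for $g_n$, but its kernel is not small. We make it small by absorbing the last $r$ generations into the test function.

For a generating function $F$ put $\Phi_F(x):=-\log(1-F(1-e^{-x}))$, $x\ge0$. Then $\Phi_{F\circ\tilde F}=\Phi_F\circ\Phi_{\tilde F}$. By convexity, for $s=1-e^{-x}\in(0,1)$,
\[
\Phi_F'(x)=\frac{(1-s)F'(s)}{1-F(s)}\in(0,1].
\]

We need a version of Agresti's bound \cite{Ag} with moments of order $1+\delta$. Let $\xi$ have generating function $f_{k-1}$. In this paragraph expectations are taken with the environment fixed. Given $\xi$, let $N$ be binomial with parameters $\xi$ and $p=e^{-x}$. H\"older's inequality gives $\PP(N\ge1)^{-\delta}\le\EE N^{1+\delta}/(\EE N)^{1+\delta}$, and size-biasing gives $\EE N^{1+\delta}\le p\,\EE\xi+p^{1+\delta}\EE\xi^{1+\delta}$. Thus
\begin{equation}\label{Agr}
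e^{\delta\Phi_{f_{k-1}}(x)}\le e^{\delta(x-X_k)}+\zeta_k,\qquad\zeta_k:=e^{-(1+\delta)X_k}\EE\xi^{1+\delta}.
\end{equation}

Condition $B$ says that $\EE[\zeta_k\,|\,X_k]\le C(1+e^{-\delta X_k})$.

\begin{lemma}\label{Lcontr}
Let $0\le\psi\le w$. There are admissible functions $\psi^{[r]}$, $r\ge0$, with $\psi^{[0]}=\psi$, such that
\[
\EE[\bar\psi(Z_r)\,|\,Z_0=z]=\overline{\psi^{[r]}}(z)\quad\text{for all }z,\qquad\lim_{r\to\infty}\la\psi^{[r]},1\ra=0 .
\]
\end{lemma}

\begin{proof}
Let $F:=f_0\circ\cdots\circ f_{r-1}$. Given the environment and $Z_0=z$, the mean of $J_{Z_r}(x)$ is
\[
\frac d{dx}F(1-e^{-x})^z=J_z(\Phi_F(x))\Phi_F'(x).
\]
So we may take $\psi^{[r]}(x):=\EE[\psi(\Phi_F^{-1}(x));x\ge\Phi_F(0)]$. This function is bounded. It is admissible, because the lower bound for $J_z$, \eqref{wbar} and \eqref{stepw} give
\[
\int_y^{y+1}\psi^{[r]}(x)dx\le C\,\overline{\psi^{[r]}}([e^y])\le C_rw_{r+1}(y).
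\]
Furthermore, $\la\psi^{[r]},1\ra=\int_0^\infty\psi(x)\EE\Phi_F'(x)dx$. It suffices to prove that $\EE\Phi_F'(x)\to0$ for each $x>0$.

Put $x_0:=x$ and $x_k:=\Phi_{f_{k-1}}(x_{k-1})$. Reversing the order of the environment, we see that $\Phi_F'(x)$ has the law of $\prod_{k=0}^{r-1}\Phi_{f_k}'(x_k)$. Iteration of \eqref{Agr} gives
\[
\EE[e^{\delta x_n}\,|\,S]\le C_x\sum_{k=0}^ne^{-\delta(S_n-S_k)}.
\]
Let $\sigma_0=0<\sigma_1<\ldots$ be the weak ascending ladder epochs, which are all finite. If $\sigma_i\le k<\sigma_{i+1}\le\sigma_j$, then $S_{\sigma_j}-S_k\ge(S_{\sigma_j}-S_{\sigma_{i+1}})+(S_{\sigma_i}-S_k)$, and the two terms refer to independent parts of the walk. Therefore
\[
\sup_j\EE e^{\delta x_{\sigma_j}}\le C_x\Big(1+\int e^{-\delta u}dV(u)\sum_{i\ge0}\big(\EE e^{-\delta S_{\sigma_1}}\big)^i\Big)<\infty .
\]
By Fatou's lemma, $\liminf x_k<\infty$ almost surely.

With positive probability $f_0'(1)>1$. In that case $f_0$ is strictly convex, and $\sup_{0<x\le A}\Phi_{f_0}'(x)<1$ for every $A$. Since $f_k$ is independent of $x_0,\ldots,x_k$, the conditional Borel--Cantelli lemma shows that the product tends to zero almost surely on the event that $x_k\le A$ infinitely often. Letting $A\to\infty$ completes the proof.
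\end{proof}

\subsection{Small populations}

In the next lemma $Z_0$ may have any law $\mu$ on $\{1,2,\ldots\}$, not necessarily of total mass one, such that $\sum_z\mu_zJ_z\le\hat w$. The total mass is then at most $2/\gamma$. Up to a constant factor, this includes the case $Z_0=1$.

\begin{lemma}\label{Lbound}
There is a constant $C$, not depending on $\mu$, such that $g_n\le Cb_n$ and $\PP(T=n)\le C(q_n+b_n)$ for all $n$.
\end{lemma}

\begin{proof}
Put $g_{-1}:=1$. By \eqref{wbar}, Lemma \ref{Lcontr}, \eqref{Duh} and \eqref{Dk},
\[
g_{n+r}\le C\,\EE\overline{w^{[r]}}(Z_n)\le\sum_{k=0}^ng_{k-1}\alpha_{n-k},\qquad\alpha_m:=C_1\|K^mw^{[r]}\|,
\]
where $C_1$ does not depend on $r$. By Lemmas \ref{Lkill}(i) and \ref{Lcontr}, we can fix $r$ so that $\sum_m\alpha_m\le1/2$. For this $r$ we have $\alpha_m\le Cb_m$.

Let $M_n:=\max_{0\le k\le n}g_{k-1}/b_k$ and split the sum. In the part $k<L$ use $g_{k-1}\le C$, and in the middle part use \eqref{bb}. As $n\to\infty$, this gives
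\[
g_{n+r}\le\Big(C_L+CL^{-1/2}M_n+\big(\tfrac12+o(1)\big)M_n\Big)b_n .
\]
With $L$ large we obtain $g_{n+r}/b_{n+r+1}\le C+\frac34M_n$ for all $n\ge n_0$, where $n_0$ does not depend on $\mu$. Hence $M_n$ is bounded uniformly in $\mu$. The second claim follows from \eqref{DuhT}, since $\|h_m\|\le C(q_m+b_m)$ by Lemma \ref{Lh}.
\end{proof}

We return to $Z_0=1$. We now know that $\EE|D_k|\le Cb_k\hat w$, so the series
\begin{equation}\label{theta}
\theta:=\sum_{k\ge0}\la d_k,V\ra
\end{equation}
converges absolutely. We take this as the definition of $\theta$ and identify it below with the limit in Theorem \ref{T1}.

\begin{lemma}\label{Lpi}
If $S$ oscillates, there are numbers $\pi_z\ge0$ with $\sum_z\pi_zw(\log z)<\infty$ such that
\[
\sum_{z\ge1}\Big|\frac{\PP(Z_n=z)}{b_n}-\pi_z\Big|w(\log z)\to0 .
\]
\end{lemma}

\begin{proof}
Let $0\le\psi\le w$. Write $\EE\bar\psi(Z_{n+r})=\sum_k\la d_k,K^{n-k}\psi^{[r]}\ra$ and split the sum. The first part is handled by Lemma \ref{Lkill}(ii), and the middle part by \eqref{bb} and the first bound in Lemma \ref{Lkill}(i). The last part is handled by the second bound there. We obtain
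\[
\limsup_{n\to\infty}\Big|\frac{\EE\bar\psi(Z_n)}{b_n}-\theta\la\psi^{[r]},U\ra\Big|\le C\la\psi^{[r]},1\ra,
\]
with $C$ independent of $r$ and $\psi$. Letting $r\to\infty$ shows that $\EE\bar\psi(Z_n)/b_n$ converges.

Taking instead $r=0$ and $\psi=w\one_{[M,\infty)}$, we get
\[
\limsup_{n\to\infty}b_n^{-1}\EE[w(\log Z_n);\log Z_n\ge M]\le C\la w\one_{[M,\infty)},U\ra,
\]
which vanishes as $M\to\infty$. So the sequences $\{\PP(Z_n=z)/b_n\}_{z\ge1}$ form a relatively compact family in the weighted $\ell^1$ space. For a limit point $\pi$, the number $\sum_z\pi_z\bar\psi(z)$ is determined for every $0\le\psi\le w$. Hence so is the function $\sum_z\pi_zJ_z$, and therefore so is the power series $\sum_zz\pi_zs^{z-1}$. Thus there is only one limit point.
\end{proof}

Put $\Gamma_z(x):=\EE[D_1(x)\,|\,Z_0=z]$ and $d_\infty:=\sum_z\pi_z\Gamma_z$. We have $d_n=\sum_z\PP(Z_{n-1}=z)\Gamma_z$. In the critical case Lemma \ref{Lpi} and \eqref{step} therefore give
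\begin{equation}\label{dinf}
|d_\infty|\le C\hat w,\qquad\sup_{x\ge0}\frac{|d_n(x)/b_n-d_\infty(x)|}{\hat w(x)}\to0 .
\end{equation}

\subsection{Completion of the proof}

Split the sum in \eqref{DuhT}. By Lemma \ref{Lh}, the terms with $k<L$ give $q_n\big(\sum_{k<L}\la d_k,V\ra+o(1)\big)$. By Lemma \ref{Lq}(iii), the middle part divided by $q_n$ is negligible as $L\to\infty$. What remains is
\[
\sum_{m=1}^{L-1}\la d_{n-m},h_m\ra-\la d_n,1\ra .
\]
In the supercritical case this is $O(b_n)=o(q_n)$. In the critical case it may contain terms of order $q_n$, but they cancel. By \eqref{dinf} it equals
\[
-b_n\big(\la d_\infty,K^{L-1}1\ra+o(1)\big),
\]
and $K^{L-1}1(x)=\PP_x(\tau\ge L)\to0$ as $L\to\infty$. Since $b_n=O(q_n)$, we have proved that $\PP(T=n)/q_n\to\theta$.

Next we identify $\theta$. As $KV=V$, formula \eqref{Duh} gives $\EE\bar V(Z_n)\to\theta$. In the critical case $\PP(Z_n>0)\le\EE e^{\underline S_n}\to0$, and $|\bar V(z)-V(\log z)|\le C$ by \eqref{J}. In the supercritical case $V$ increases to $1/\PP(\tau=\infty)$, and $Z_n\to\infty$ on $\{T=\infty\}$ because $\sum g_n<\infty$. In both cases we obtain the expressions for $\theta$ stated in the theorem.

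It remains to show that $\theta>0$. Put $u_n:=\PP(\tau>n)$. Since $u_{n-k}=\PP(\tau=\infty)+\sum_{m>n}q_{m-k}$, we have $(b*u)_n\le Cu_n$ for large $n$. By \eqref{tail}, $\PP_x(\tau>m)\le Ce^{\delta x/2}(b*u)_m$. Hence
\[
\sum_{k=0}^n\EE[e^{-\delta S_k};\tau>n]\le C(b*b*u)_n\le Cu_n .
\]
Let $Y_n:=1-f_0\circ\cdots\circ f_{n-1}(0)$, so that $\PP(T>n)=\EE Y_n$. Iteration of \eqref{Agr} gives $\EE[Y_n^{-\delta}\,|\,S]\le C\sum_{k=0}^ne^{-\delta S_k}$. By Jensen's inequality,
\[
\PP(T>n)\ge u_n\big(\EE[Y_n^{-\delta}\,|\,\tau>n]\big)^{-1/\delta}\ge cu_n .
\]
In the critical case, summing the local relation gives $\PP(T>n)/u_n\to\theta$, so $\theta\ge c$. In the supercritical case we get $\PP(T=\infty)>0$, so again $\theta>0$. Theorem \ref{T1} is proved.

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\textit{Proof of Theorem \ref{T2}.} If $\EE\chi=\infty$, then Lemmas \ref{Lbound} and \ref{Ldich}(i) give $\PP(Z_{n-1}=j)=O(b_n)=o(\PP(T=n))$ for every $j\ge1$. So extinction is sudden.

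Let $\EE\chi<\infty$. Then the process is critical. Put
\[
a_j:=\PP(Z_1=0\,|\,Z_0=j),\qquad\nu_j:=\frac{\pi_ja_j}{\theta\,\EE\chi}.
\]
By Lemma \ref{Lpi},
\[
\PP(Z_{n-1}=j,\ T=n)=(\theta\,\EE\chi\,\nu_j+o(1))\,b_n .
\]
Together with Theorem \ref{T1} and Lemma \ref{Ldich}(ii), this gives the two limit relations and $\limsup\kappa_n=1$. It remains to prove that $\sum_j\nu_j=1$, which also shows that extinction is not sudden.

Let $\psi\ge0$ be bounded with compact support. Splitting \eqref{Duh} and using Lemma \ref{Lkill} and \eqref{dinf}, we obtain
\[
\sum_j\pi_j\bar\psi(j)=\theta\la\psi,U\ra+\Big\la d_\infty,\sum_{m\ge0}K^m\psi\Big\ra .
\]
Let $\psi$ increase to $h_1(x)=\PP(X<-x)$. We have $\sum_mK^mh_1=\sum_mh_{m+1}=1$ and
\[
\la h_1,U\ra=\sum_{n\ge0}\EE[(S_n+X_{n+1})^-;\tau>n]=\EE\chi .
\]
Hence $\sum_j\pi_j\bar h_1(j)=\theta\,\EE\chi+\la d_\infty,1\ra$. The definition of $\Gamma_j$ gives $a_j=\bar h_1(j)-\la\Gamma_j,1\ra$. Therefore $\sum_j\pi_ja_j=\theta\,\EE\chi$, as required.\qed

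\medskip
\textit{Proof of Theorem \ref{T3}.} (i) Fix $1\le k<n$ and put $\mu_z:=\EE[|\Delta_k|;Z_k=z]$. By \eqref{step}, $\sum_z\mu_zJ_z\le Cb_k\hat w$. The Markov property and Lemma \ref{Lbound}, applied to $\mu/(Cb_k)$, give
\[
\EE[|\Delta_k|;T=n]\le Cb_k(q_{n-k}+b_{n-k}).
\]
The sum over $k$ is $O(q_n)$, which proves (i).

For the rest of the proof let $\EE\chi=\infty$, so that $b_n=o(q_n)$. We claim that for every $\eps>0$ there are an integer $N$ and integrable $\mathcal F_j$-measurable random variables $W_j$, $0\le j\le N$, such that
\begin{equation}\label{struct}
\limsup_{n\to\infty}q_n^{-1}\,\EE\Big|\one\{T=n\}-\sum_{j=0}^NW_j\one\{\tau_{j,0}=n\}\Big|\le\eps .
\end{equation}
That is, after a bounded initial period the environment is an ordinary excursion of the walk, ending at time $n$.

We start from \eqref{path}. The $k$th term of the sum has $L^1$ norm at most $Cb_k\|h_{n-k}\|$, and the final term has norm $O(b_n)$. By Lemmas \ref{Lq} and \ref{Lh}, we may restrict the sum to $k\le L$ and the integrals to $x\le M$, and drop the final term, at a cost of at most $\eps q_n/2$ for large $n$.

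For such $k$ and $x$, decompose the event $\{\tau_{k,x}=n\}$ according to the first time $j$ at which $S$ attains its minimum over $[k,n-1]$. This writes it as the disjoint union of the events
\[
A_{k,j,x}\cap\{\tau_{j,0}=n\}\cap\{x+S_n-S_k<0\},\qquad k\le j<n,
\]
where
\[
A_{k,j,x}:=\{S_j<S_i\text{ for }k\le i<j,\ x+S_j-S_k\ge0\}.
\]
Omitting the last event in each intersection changes the union by a set of probability at most $B_{n-k}^-[0,M]=o(q_n)$. Omitting the indices $j>N$ changes it by a set of probability at most $\sum_{N<j<n}B_{j-k}^-[0,M]q_{n-j}$. By Lemma \ref{Lq}(iii), this is an arbitrarily small multiple of $q_n$ when $N$ is large. All these events are independent of $\mathcal F_k$. So \eqref{struct} holds with
\[
W_j:=\sum_{k\le\min(j,L)}\int_0^MD_k(x)\one_{A_{k,j,x}}\,dx .
\]
Taking expectations in \eqref{struct} shows that $|\sum_j\EE W_j-\theta|\le\eps$.

(ii) By \eqref{struct}, for large $n$ and all $y$,
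\[
\Big|\PP(S_{n-1}>y,\ T=n)-\sum_{j=0}^N\EE[W_jQ_{n-j}(y-S_j)]\Big|\le2\eps q_n .
\]
By Lemmas \ref{Lq}(ii) and \ref{Ldich}(i) and dominated convergence, the sum equals $Q_n(y)\sum_j\EE W_j+o(q_n)$, uniformly in $y$. Hence $\PP(S_{n-1}>y\,|\,T=n)-Q_n(y)/q_n\to0$ uniformly in $y$. By part (i), the differences $\log Z_{n-1}-S_{n-1}$ are tight given $T=n$. By Lemma \ref{Ldich}(i), a bounded shift of $y$ changes $Q_n(y)/q_n$ by $o(1)$, uniformly in $y$. This proves (ii).

(iii) Let $S^{(n)}(t):=S_{[(n-1)t]}/c_n$, and let $Y$ be the limit of $S^{(n)}$ given $\tau=n$. Fix $j$. Given $\mathcal F_j$ and $\tau_{j,0}=n$, the process
\[
(S_{j+[(n-j-1)t]}-S_j)/c_n,\qquad0\le t\le1,
\]
converges weakly to $Y$. Matching the jump times shows that its Skorokhod distance from $S^{(n)}$ is at most $j/(n-j-1)+\max_{i\le j}|S_i|/c_n$, which tends to zero. For a bounded Lipschitz functional $\Psi$ we therefore have
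\[
q_n^{-1}\EE[W_j\Psi(S^{(n)});\tau_{j,0}=n]\to\EE W_j\cdot\EE\Psi(Y).
\]
By \eqref{struct} and Theorem \ref{T1}, the process $S^{(n)}$ given $T=n$ converges weakly to $Y$. Finally, by part (i), $\max_{k<n}|\log Z_k-S_k|/c_n\to0$ in conditional probability given $T=n$.\qed

\begin{thebibliography}{99}

\bibitem{AGKV} V.\,I. Afanasyev, J. Geiger, G. Kersting, V.\,A. Vatutin, Criticality for branching processes in random environment, \emph{Ann. Probab.} 33 (2005), 645--673.

\bibitem{Ag} A. Agresti, On the extinction times of varying and random environment branching processes, \emph{J. Appl. Probab.} 12 (1975), 39--46.

\bibitem{AD} L. Alili, R.\,A. Doney, Wiener--Hopf factorization revisited and some applications, \emph{Stochastics Stochastics Rep.} 66 (1999), 87--102.

\bibitem{BE} B. von Bahr, C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, \emph{Ann. Math. Statist.} 36 (1965), 299--303.

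\bibitem{BDKV} C. B\"oinghoff, E.\,E. Dyakonova, G. Kersting, V.\,A. Vatutin, Branching processes in random environment which extinct at a given moment, \emph{Markov Process. Related Fields} 16 (2010), 329--350.

\bibitem{CNW} J. Chover, P. Ney, S. Wainger, Functions of probability measures, \emph{J. Analyse Math.} 26 (1973), 255--302.

\bibitem{Ch} Y.\,S. Chow, On moments of ladder height variables, \emph{Adv. in Appl. Math.} 7 (1986), 46--54.

\bibitem{Do} R.\,A. Doney, Local behaviour of first passage probabilities, \emph{Probab. Theory Related Fields} 152 (2012), 559--588.

\bibitem{Ep} M.\,S. Eppel, A local limit theorem for the first overshoot, \emph{Siberian Math. J.} 20 (1979), 130--138.

\bibitem{Er} P. Erd\H os, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

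\bibitem{Ho} T. H\"oglund, A unified formulation of the central limit theorem for small and large deviations from the mean, \emph{Z. Wahrsch. Verw. Gebiete} 49 (1979), 105--117.

\bibitem{Ke} H. Kesten, Ratio theorems for random walks II, \emph{J. Analyse Math.} 11 (1963), 323--379.

\bibitem{St66} C. Stone, Ratio limit theorems for random walks on groups, \emph{Trans. Amer. Math. Soc.} 125 (1966), 86--100.

\bibitem{St67} C. Stone, On local and ratio limit theorems, \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Part~2 (1967), 217--224.

\bibitem{VD} V.\,A. Vatutin, E.\,E. Dyakonova, Critical branching processes in random environment: the probability of extinction at a given moment, \emph{Discrete Math. Appl.} 7 (1997), 469--496.

\bibitem{VW09} V.\,A. Vatutin, V. Wachtel, Local probabilities for random walks conditioned to stay positive, \emph{Probab. Theory Related Fields} 143 (2009), 177--217.

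\bibitem{VW} V.\,A. Vatutin, V. Wachtel, Sudden extinction of a critical branching process in random environment, arXiv:0809.0986 (2008).

\bibitem{WX} H. Wu, W. Xu, Large excursions of reflected L\'evy processes: local asymptotics, arXiv:2610.35750 (2026).

\end{thebibliography}

\end{document}
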